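# Exact solution of the periodic matching model of sequence alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the distribution of the length of the longest common subsequence, for finite lengths $X,Y$, when the match matrix has period $k$ along one sequence. The Bernoulli matching model is a special case with $k\ge X$. Another is the true alignment of the repeat $12\dots k\,12\dots k\dots$ against a random sequence with arbitrary letter frequencies, with all correlations between matches retained. We decompose the problem into two-species exclusion processes on a ring and solve these by Bethe ansatz. For $k$ of order $X^{2/3}$ the finite-size formula yields an explicit one-parameter family of limit laws, which reduces to the Tracy–Widom law for long periods.

## I. Introduction

The length of the longest common subsequence (LCS) is a basic measure of similarity between two sequences, and its distribution for random sequences is a long-standing problem [1]. It obeys

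$$L_{x,y}=\max[L_{x-1,y},\,L_{x,y-1},\,L_{x-1,y-1}+\eta_{x,y}],\qquad L_{x,0}=L_{0,y}=0, \tag{1}$$

where $\eta_{x,y}\in\{0,1\}$ records whether letter $x$ of the first sequence equals letter $y$ of the second.

The Bernoulli matching (BM) model [2] replaces the $\eta_{x,y}$ by independent variables. Its law of large numbers is due to Seppäläinen [3], and its Tracy–Widom fluctuations to Majumdar and Nechaev [4]. Priezzhev and Schütz [5] found its exact distribution for finite $X,Y$. Independence, however, ignores the fact that a repeated letter produces identical columns of matches.

This effect can be studied when one sequence is periodic, as in a tandem repeat. Matzinger, Lember and Durringer [6] found the order of the variance in the binary case. For a fixed period and uniform letters, Bukh and Cox [7] obtained the asymptotic mean and limit law from a particle system which they call frog dynamics. To our knowledge, no formula for the finite-size distribution has been given.

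We solve a model that contains both situations. Let $S_1,S_2,\dots$ be independent, identically distributed subsets of $\{1,\dots,k\}$, and set $\eta_{x,y}=1$ when $x$ is congruent modulo $k$ to an element of $S_y$. We assume that there are numbers $\pi_r>0$ and $\mu_j$ such that, for every set $I$,

$$\operatorname{Prob}[S_y\supseteq I]=\mu_{|I|}\prod_{r\in I}\pi_r . \tag{2}$$

This covers every exchangeable law, as well as the following two cases.

* **(B)** Each $r$ belongs to $S_y$ independently with probability $\pi_r$, so $\mu_j=1$. For $k\ge X$ and $\pi_r=p$ this is the BM model.
* **(W)** $S_y$ is a single letter, equal to $r$ with probability $\pi_r$, so $\mu_0=\mu_1=1$ and $\mu_j=0$ for $j\ge2$. Then $L_{X,Y}$ is the true LCS of the first $X$ letters of $12\dots k\,12\dots k\dots$ and a random sequence of length $Y$.

Our main result, Eq. (13), gives $\operatorname{Prob}[L_{X,Y}\le Q]$ for all $k,X,Y$ under assumption (2). From it we derive the limit law (29) for periods $k$ of order $X^{2/3}$.

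The known solutions of exclusion processes on a ring [8–12] require a periodic particle configuration. Here the noise is periodic but the initial state is not, and we handle this by a Legendre transform in the particle density. We borrow the sum over windings from [8] and the expansion around the outer Bethe roots from [10]. On the infinite line, two-species Bethe functions appear in [13,14], and pushing dynamics with site-dependent rates in [15].

## II. Mapping of the periodic matching model to an exclusion process

Put $H_y(x)=x-L_{x,y}$ for $x\ge0$ and $H_y(x)=0$ for $x\le0$. We read $y$ as time and $H_y(x)-H_y(x-1)\in\{0,1\}$ as the occupation number of site $x$. Initially exactly the sites $x\ge1$ are occupied.

Let $o_x$ and $o'_x$ be the occupation numbers before and after row $y$, and let $j_x=H_{y-1}(x)-H_y(x)$ be the current out of $x$. Recursion (1) becomes

$$(o'_x,j_x)=\begin{cases}(j_{x-1},\,o_x),&\eta_{x,y}=1,\\ \big(\max(o_x,j_{x-1}),\,\min(o_x,j_{x-1})\big),&\eta_{x,y}=0.\end{cases} \tag{3}$$

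Thus $j_x=1$ exactly when the block of occupied sites ending at $x$ contains a match. Equivalently,

$$H_y(x)=\min_{x'\le x}\big[H_{y-1}(x')+x-x'-\mathbf 1\{\text{row }y\text{ has a match in }(x',x]\}\big]. \tag{4}$$

We use (4) to evolve any height function with increments 0 or 1. This is an exclusion process in which a particle on a match steps to the right and pushes its neighbours.

The update is monotone in the occupied set and commutes with shifts by $k$. The initial occupied set contains its own translate by $k$, so the same holds at all times. All large sites are occupied, since $L_{x,y}\le y$. The occupied set is therefore a union of progressions $\{F_r,F_r+k,\dots\}$, with $F_1<\dots<F_k$ distinct modulo $k$. The $F_r$ correspond to the frogs of [7].

Put $t_r=\lfloor (x-F_r)/k\rfloor+1$, which is non-increasing in $r$. Suppressing the time, we have $H(x)=\sum_r\max(t_r,0)$. For $0\le n\le k$ define

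$$H^{(n)}(x)=\sum_{r\le n}t_r=\min_{m\in\mathbb Z}\big[H(x+mk)-nm\big]. \tag{5}$$

The second equality holds because $\sum_r\max(t_r+m,0)\ge\sum_{r\le n}(t_r+m)$, with equality at $m=-t_n$, or at very negative $m$ if $n=0$.

The map (4) commutes with minima, additive constants and shifts by $k$. Hence each $H^{(n)}$ evolves by (4). It describes a periodic system with $n$ particles per period.

The sequence $n\mapsto H^{(n)}(x)$ is concave, starts at $0$ and has maximum $H(x)$. It therefore crosses a level $d=X-Q\ge1$ upwards at most once, and

$$\operatorname{Prob}[L_{X,Y}\le Q]=\sum_{n=1}^kP_n,\qquad P_n=\operatorname{Prob}\big[H_Y^{(n)}(X)\ge d>H_Y^{(n-1)}(X)\big]. \tag{6}$$

Fix $n$ and label the particles of $H^{(n)}$ by $x_i=\min\{x:H^{(n)}(x)\ge i\}$, so that $x_{i+n}=x_i+k$. Those that also belong to $H^{(n-1)}$ are first class. The others, at $F_n+k\mathbb Z$, are second class. They carry the labels $\ell+n\mathbb Z$, where $x_\ell=F_n$. Counting them gives

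$$H^{(n-1)}(X)=M-N_{M+1},\qquad M=H^{(n)}(X),\qquad N_i=\lceil (i-\ell)/n\rceil . \tag{7}$$

The initial state is $x_r=r$ for $1\le r\le n$, with $\ell=n$.

Apply (3) to both systems. At a match the resident leaves and an arriving particle stays. Elsewhere, when two particles meet, one moves on, and a first-class particle has priority to stay. One time step of $(\mathbf x,\ell)$ is thus as follows.

1. Every particle standing on a match moves one site to the right.
2. While $x_i=x_{i+1}$ for some $i$, increase $x_{i+1}$ and its periodic copies by one. If $i\equiv\ell\pmod n$, also replace $\ell$ by $\ell+1$.

Each chain of collisions stops at or before the next match. For $n=1$ there are no collisions and $\ell=1$ always.

## III. Probability distribution of the LCS for finite sequences

Extend $c_r=1/\pi_r$ periodically, and introduce an auxiliary complex parameter $s$. Define

$$G_{X+1}=1,\qquad G_{x+1}(u)=\Big(1-\frac{c_x}{u}\Big)G_x(u),\qquad R_i(u)=G_{x_i}(u)\,u^i\Big(1-\frac su\Big)^{N_i}. \tag{8}$$

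Our ansatz is

$$V_Y(\mathbf x,\ell;s)=\sum_\sigma\operatorname{sgn}\sigma\oint\!\cdots\!\oint\Lambda_n^Y\prod_{a=d-n+1}^{d}R_{\sigma(a)}(u_a)\,u_a^{-a-1}\frac{du_a}{2\pi i}, \tag{9}$$

$$\Lambda_n=\sum_{j=0}^n(-1)^j\mu_j\,e_j . \tag{10}$$

Here $e_j$ is the $j$th elementary symmetric function of the $n$ variables $1/u_a$. Thus $\Lambda_n=\prod_a(1-1/u_a)$ in case (B), and $\Lambda_n=1-\sum_a1/u_a$ in case (W). The contours enclose $c_1,\dots,c_k$ but neither $0$ nor $s$.

The sum runs over bijections $\sigma$ of $\mathbb Z$ with $\sigma(i+n)=\sigma(i)+n$ and $\sum_a(\sigma(a)-a)=0$. The sign is that of the induced permutation of residues. A term vanishes unless all $x_{\sigma(a)}\le X$, so the sum is finite.

Like a determinant, (9) is invariant under a *row operation*. For $n\ge2$ we may add $\kappa R_j$ to $R_{j+1}$ for all $j$ in one residue class, with a common $\kappa$. The extra terms cancel in pairs when $\sigma$ is composed with the periodic transposition of $j$ and $j+1$.

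**Time evolution.** Suppose $x_i=x_{i+1}=x$, and resolve this collision by rule 2. Only $R_{i+1}$ and its copies change. By (8), the old value minus the new one is $c_xR_i$ if $i\not\equiv\ell$, and $(c_x-s)R_i$ if $i\equiv\ell$. This is a row operation, so rule 2 leaves $V_Y$ unchanged.

Let $\nabla_iV$ denote $V$ minus its value after $x_i$ and its copies advance by one. By (2), averaging over rule 1 gives

$$\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\mu_{|I|}\prod_{i\in I}(\pi_{x_i}\nabla_i)\,V_Y .$$

Since $\pi_x(G_x-G_{x+1})=G_x/u$, this multiplies the integrand by $\Lambda_n$. Hence $V_Y$ is the expectation of $V_0$ after $Y$ steps.

**The value at $Y=0$.** Write CT for the constant term of the Laurent expansion at $s=\infty$. We show that, in every state of the process,

$$V_0\big|_{s=0}=\mathbf 1\{M\ge d\},\qquad \operatorname{CT}V_0=\mathbf 1\{M\ge d>M-N_{M+1}\}. \tag{11}$$

At $Y=0$ the integrals factorize into $E_{i,a}=\oint R_i\,u^{-a-1}du/2\pi i$. We use

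$$\oint G_x(u)\,u^{j-1}\frac{du}{2\pi i}=\delta_{j,0}\qquad\text{for }x-X\le j\le0 . \tag{12}$$

This holds because the integrand is regular at $0$ and $G_x(\infty)=1$.

(a) Let $M<d$. Every $\sigma$ has some $\sigma(a)\ge d$, and then $x_{\sigma(a)}>X$. So $V_0=0$.

(b) Let $M\ge d$ and $s=0$. For $i\le a\le d$ we have $X-x_i\ge a-i$, so $E_{i,a}=\delta_{i,a}$ by (12). Every $\sigma$ other than the identity has some $\sigma(a)<a$. So $V_0=1$.

(c) Let $M\ge d>M-N_{M+1}$. In a nonzero term write $\sigma(a)=i_a-nm_a$, where the $i_a$ run through $M-n+1,\dots,M$ and $m_a\ge0$. Summing over $a$ gives $\sum m_a=M-d$. Therefore

$$N_{\sigma(a)}=N_{i_a}-m_a\ge N_{M+1}-1-(M-d)\ge0 .$$

So $V_0$ is a polynomial in $s$, and its constant term is 1 by (b).

(d) Let $M-N_{M+1}\ge d$, which forces $n\ge2$. The number $f_i=i-N_i$ is the label, in the system $H^{(n-1)}$, of the nearest first-class particle at or to the right of $x_i$. Hence $X-x_i\ge d-f_i$ whenever $f_i\le d$.

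Expand $R_i=G_{x_i}u^{f_i}(u-s)^{N_i}$ at large $s$ and apply (12). This gives

$$E_{i,a}=(-s)^{i-a}\Big[\binom{N_i}{a-f_i}+O(1/s)\Big],$$

where the binomial coefficient is zero for $a<f_i$. The powers of $s$ cancel in every term, so $V_0=C(\ell)+O(1/s)$ with

$$C(\ell)=\sum_\sigma\operatorname{sgn}\sigma\prod_a\,[u^a]\;u^{f_{\sigma(a)}}(1+u)^{N_{\sigma(a)}} .$$

Here $[u^a]$ extracts a coefficient at $u=0$. Replacing $\ell$ by $\ell+1$ subtracts $u^{f_j}(1+u)^{N_j}$ from row $j+1$ for each $j\equiv\ell$. This is a row operation, so $C(\ell)$ is independent of $\ell$. For $\ell\ge d+n$ it vanishes, because some $\sigma(a)\ge d$ and then $f_{\sigma(a)}>d$. Thus $\operatorname{CT}V_0=0$, and (11) is proved.

**The step initial state.** By (7) and (11), $P_n$ equals $\operatorname{CT}V_Y$ at the initial state. There, for $1\le r\le n$,

$$R_{r+nm}=u\,G_1(u)\,B(u)^m\prod_{x=1}^{r-1}(u-c_x),$$

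with $B$ given by (14) below.

Write $\sigma(d-n+b)=r_b+nm_b$ for $b=1,\dots,n$, where $r$ permutes $1,\dots,n$. Then $\sum m_b=d-n$ and $\operatorname{sgn}\sigma=(-1)^{(n-1)d}\operatorname{sgn}r$. The sum over $r$ produces $\Delta(u)=\prod_{a<b}(u_b-u_a)$. The remaining factor is $\prod_b u_b^{n-b}$ times a symmetric function. We may therefore antisymmetrize this product, which replaces it by $(-1)^{n(n-1)/2}\Delta(u)/n!$.

The result is $O(s^{d-n})$, so $P_n=0$ for $n>d$. We arrive at the exact distribution. **For every law (2), all $Y\ge0$ and all $0\le Q<X$, with $d=X-Q$,**

$$\operatorname{Prob}[L_{X,Y}\le Q]=\sum_{n=1}^{\min(k,d)}\frac{\epsilon_n}{n!}\operatorname{CT}\!\!\sum_{\substack{m\in\mathbb Z^n\\ m_1+\dots+m_n=d-n}}\!\!\oint\!\cdots\!\oint\Delta(u)^2\Lambda_n^Y\prod_{b=1}^n\frac{u_b^{Q}\,B(u_b)^{m_b}}{\prod_{x=1}^X(u_b-c_x)}\frac{du_b}{2\pi i}, \tag{13}$$

$$B(u)=u^{n-1-k}(u-s)\prod_{r=1}^k(u-c_r),\qquad \epsilon_n=(-1)^{n(n-1)/2+(n-1)d}. \tag{14}$$

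The $n$th term is $P_n$. Only the finitely many $m$ with all $km_b<X$ contribute. For any $n\le k$, setting $s=0$ instead of taking CT gives $\operatorname{Prob}[H_Y^{(n)}(X)\ge d]$.

For $k\ge X$ all $m_b\le0$, which leaves only $n=d$ and $m=0$. In case (B) with $\pi_r=p$ we obtain

$$\operatorname{Prob}[L_{X,Y}\le Q]=(-1)^{d(d-1)/2}\det\Big[\oint\frac{u^{Q+a+b}(1-1/u)^Y}{(u-1/p)^X}\frac{du}{2\pi i}\Big]_{a,b=0}^{d-1}, \tag{15}$$

a determinant form of the distribution found in [5].

As an example with correlations, take the sequence $121$ against a uniform binary sequence, with $Q=1$. The residues in (13) give $P_1=2^{-Y}$ and $P_2=\frac12\delta_{Y,1}$. Indeed, the only sequences with LCS at most 1 are $22\dots2$ and the single letter $1$.

## IV. Thermodynamic limit

We treat two cases together. In (B) we take $\pi_r=p\in(0,1)$ and put $T=pY$. In (W) we take $\pi_r=1/k$, put $T=Y/k$, and set $p=0$ in the formulas below. For now, the second sequence in (W) has a Poisson length of mean $Y$.

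Rescale $u$ and $s$ so that $c_r=1$. The integrand of (13) becomes $\Delta^2\prod_bW(u_b)B(u_b)^{m_b}$, with

$$W=e^{\varphi}=\frac{u^Q(1-p/u)^{T/p}}{(u-1)^X},\qquad B=(u-s)B_0,\qquad B_0=(u-1)^ku^{n-1-k}. \tag{16}$$

For $p=0$, $(1-p/u)^{T/p}$ means $e^{-T/u}$. Define

$$\omega=\frac{\sqrt T-p\sqrt X}{\sqrt X-\sqrt T},\qquad Q_0=X-\frac{(\sqrt X-\sqrt T)^2}{1-p},\qquad \chi=\frac{\sqrt{\omega k}}{1+\omega}.$$

We let $X\to\infty$ with $p$ fixed, with $T/X$ converging to a point of $(p^2,1)$, and with

$$\frac{(1-p)\sqrt\omega}{\omega+p}\,\frac{X}{k^{3/2}}\to\tau\in(0,\infty),\qquad \frac{Q-Q_0}{\chi}\to r. \tag{17}$$

**Sum over Bethe roots.** Impose the constraint on $m$ by $\oint z^{d-n-\sum m_b}dz/2\pi iz$ over a small circle. Summing over $m_b\le X$ gives $(B/z)^XB/(B-z)$. The poles inside the contours are now the $k$ roots of $B=z$ near $u=1$, and

$$P_n=\epsilon_n\oint\frac{ds}{2\pi is}\oint\frac{dz}{2\pi iz}\,z^d\sum_{|U|=n}\Delta(U)^2\prod_{u\in U}\frac{W(u)}{B'(u)} . \tag{18}$$

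Here $U$ runs over subsets of these $k$ roots, and $s$ runs over a large circle.

There is one more root, $w$, near $s$. We take it as the integration variable, so that $s=w-z/B_0(w)$ and $ds=B'(w)\,dw/B_0(w)$. The factor $B'(w)$ cancels the poles where another root meets $w$. The sum is symmetric in the other roots and has at most simple poles where two of them meet, so these poles cancel too. No root equals $0$ or $1$ unless $sz=0$.

The integrand is thus holomorphic for $w\ne0,1$ and $0<|z|<|wB_0(w)|$. We may move $w$ to any contour $\Gamma$ around $[0,1]$, and choose the radius $|z|$ in this range separately for each $w$.

Let $u_n=1-k/(n-1)$ be the critical point of $B_0$ on the negative axis. Let $\mathcal C$ be the positively oriented circle with centre 1 through $u_n$. We shall arrange that $|B|<|z|$ on $\mathcal C$, that all roots are simple, and that $w$ lies outside $\mathcal C$. By Rouché's theorem there is then a set $\mathcal O$ of $n$ roots outside $\mathcal C$ and a set $\mathcal I$ of $k+1-n$ roots inside. Put

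$$\mathcal L=\log\Big(1-\frac Bz\Big),\qquad h(u)=\oint_{\mathcal C}\frac{\mathcal L(v)}{v-u}\frac{dv}{2\pi i},\qquad q(u)=\prod_{v\in\mathcal O}(u-v). \tag{19}$$

Factorizing $1-B/z$ shows that $q=-ze^{h}$ inside $\mathcal C$ and $B-z=qe^{-h}$ outside.

Write $U=(\mathcal O\setminus O)\cup I$, where $w\in O\subseteq\mathcal O$, $I\subseteq\mathcal I$ and $|I|=|O|$. Cauchy's determinant gives

$$\frac{\Delta(U)^2}{\Delta(\mathcal O)^2}=\det\Big[\frac1{u-v}\Big]^2_{u\in O,\,v\in I}\ \frac{\prod_{v\in I}q(v)^2}{\prod_{u\in O}q'(u)^2}.$$

If $g$ is analytic on and outside $\mathcal C$ and vanishes at infinity, residues and integration by parts give $\sum_{\mathcal O}g=\oint_{\mathcal C}g'\mathcal L\,du/2\pi i$. Apply this to $g=\log(u^dW)$ and to the exterior branch of $h$, and use $\prod_{\mathcal O}u=(-1)^{n+1}ze^{h(0)}$. The result is

$$\epsilon_nz^d\Delta(\mathcal O)^2\prod_{\mathcal O}\frac W{B'}=e^\Psi,$$

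$$\Psi=\oint_{\mathcal C}\varphi'\mathcal L\,\frac{du}{2\pi i}-\frac12\oint_{\mathcal C}\oint_{\mathcal C}\Big(\frac{\mathcal L(u)-\mathcal L(v)}{u-v}\Big)^2\frac{du\,dv}{(2\pi i)^2}. \tag{20}$$

Consequently

$$P_n=\oint_\Gamma\frac{dw}{2\pi i}\oint\frac{dz}{2\pi iz}\,\frac{e^\Psi D}{s}, \tag{21}$$

$$D=\sum_{O\ni w,\ |I|=|O|}\det\Big[\frac1{u-v}\Big]^2\prod_{u\in O}J(u)e^{-\varphi(u)-2h(u)}\prod_{v\in I}J(v)e^{\varphi(v)+2h(v)}. \tag{22}$$

Here $J=z/B'$ at all roots except $w$, where $J(w)=z/B_0(w)$.

**Choice of contours.** The definitions of $\omega$ and $Q_0$ give

$$\varphi'(u)=-\frac{(X-Q_0)(u+\omega)^2}{u(u-1)(u-p)}+\frac{Q-Q_0}{u}. \tag{23}$$

Take $n=k/(1+\omega)+\alpha\chi$ with $\alpha$ bounded, and set $u=u_n+\lambda\xi$ with $\lambda=\omega/\chi$. Then $u_n=-\omega+\lambda(\alpha+o(1))$. Locally uniformly in $\xi$, and up to a constant in $\varphi$ that cancels in (22),

$$\beta(\xi):=\frac{B_0(u)}{B_0(u_n)}\to e^{\xi^2/2},\qquad \varphi\to\varphi_\alpha(\xi)=\frac\tau3(\xi+\alpha)^3-r(\xi+\alpha). \tag{24}$$

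For the global picture we use the limiting parameters, with $Q=Q_0$. The function $k^{-1}\log|B_0|$ tends to $b(u)=\log|u-1|-\theta\log|u|$, where $\theta=\omega/(1+\omega)$. Its level set through $-\omega$ consists of two loops, which meet there along the diagonals. With $t=|u|^2$, they are given by $|u-1|^2=\kappa t^\theta$ for a constant $\kappa$. The variable $t$ ranges over an interval, with $t\le\omega^2$ on the inner loop and $t\ge\omega^2$ on the outer one.

On the loops,

$$2\operatorname{Re}u=t+1-\kappa t^\theta,\qquad |u-p|^2=(1-p)t+p\kappa t^\theta-p(1-p).$$

Hence $\operatorname{Re}\varphi$ depends only on $t$, and $|u-p|^2\,t\,\partial_t\operatorname{Re}\varphi$ is a linear combination of $1$, $t^\theta$ and $t$. By Descartes' rule this has at most two positive zeros, counted with multiplicity. By (23) it has a double zero at $t=\omega^2$ and is positive nearby. So $\operatorname{Re}\varphi$ increases strictly with $t$.

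We can therefore choose a contour just outside the outer loop, leaving $-\omega$ along rays of argument $\pm4\pi/5$, on which $b$ and $\operatorname{Re}\varphi$ both have their strict minimum at $-\omega$. Translate it so that the corner is at $u_n$, and replace the part with $|\xi|\le A$ by the left arc of $|\xi|=A$. This is $\Gamma$.

Let $\zeta$ be the $\xi$-coordinate of $w\in\Gamma$. Taylor expansion near $u_n$, and compactness elsewhere, give constants $c,\delta>0$, independent of $A$, such that for large $X$

$$|\beta(\xi)|\ge e^{c|\zeta|^2}\qquad\text{for }|\xi-\zeta|\le\delta|\zeta|. \tag{25}$$

Write $z=\lambda B_0(u_n)\hat z$ and take $|\hat z|=K|\zeta|$. We fix first $K$ and then $A$ sufficiently large. The Bethe equation becomes $(\xi-\hat s)\beta(\xi)=\hat z$, with $\hat s=\zeta-\hat z/\beta(\zeta)$.

**Estimates.** The following bounds are uniform in $w$, $z$ and bounded $\alpha$.

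(i) By (25), $|\hat s-\zeta|\le\delta|\zeta|/2$ and $s/w=1+O(\lambda)$, so the radius $|z|$ is admissible. By Rouché's theorem, $\zeta$ is the only root in the disc (25), and it is simple. Also $J(w)=O(\lambda)$.

(ii) On $\mathcal C$ we have $|u|^2-u_n^2=|u-u_n|^2/(1-u_n)$, so $|\beta|\le e^{-c|\xi|^2}$. Moreover,

$$\frac{\beta'}{\beta}=\frac{\lambda^2(n-1)\,\xi}{u(u-1)}$$

has modulus of order $|\xi|$ when $u$ stays away from $0,1,\infty$. Hence, within unit $\xi$-distance of $\mathcal C$,

$$|B/z|\le (C/K)\,e^{-c|\xi|^2/2}<\tfrac12 .$$

No root lies there, and $\mathcal L$ and its derivative have Gaussian decay on $\mathcal C$. Since $|\lambda\varphi'|\le C(1+|\xi|^2)$ on $\mathcal C$, both $\Psi$ and the values of $h$ at the roots are bounded.

(iii) By (i), every root other than $\zeta$ satisfies $K/(2+|\xi|)\le|\beta(\xi)|\le2K/\delta$. These roots therefore approach the two loops, and near $u_n$ they follow the diagonals as $|\xi|$ grows. Using (23) near $u_n$ and the monotonicity in $t$ elsewhere, we obtain

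$$\pm\operatorname{Re}[\varphi(u)-\varphi(u_n)]\ge c|\xi|^3-C, \tag{26}$$

with the upper sign on $\mathcal O$ and the lower sign on $\mathcal I$. By the choice of $\Gamma$, (26) also holds at $w$.

(iv) At roots other than $\zeta$, the quantity $\lambda B'/z=\beta'/\beta+1/(\xi-\hat s)$ has modulus of order $|\xi|\ge1$, because its last term is at most $2/(\delta A)$. Its $\xi$-derivative, regarded as that of the logarithmic derivative of $B$, is bounded nearby. So these roots are simple and at least $c/|\xi|$ apart, and $J=O(\lambda)$.

Hadamard's inequality now bounds the terms of (22) with $|O|=j$, in total, by

$$\frac{C^jj^j}{j!\,(j-1)!}\,e^{-c|\zeta|^3}.$$

The roots converge by Hurwitz's theorem, and dominated convergence applies to (20)–(22). Near $u_n$ the contour $\Gamma$ runs downwards, and $dw/s\sim-d\zeta/\chi$. Thus, uniformly for bounded $\alpha$,

$$\chi P_n\to\mathcal P_{\tau,r}(\alpha)=\int\frac{d\zeta}{2\pi i}\oint_{|z|=K|\zeta|}\frac{dz}{2\pi iz}\,e^{\Psi}D. \tag{27}$$

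Here $\zeta$ runs from $\infty e^{-4\pi i/5}$ to $\infty e^{4\pi i/5}$ along the two rays and the left arc of radius $A$. The quantities $\Psi$ and $D$ are given by (19), (20) and (22), with the following substitutions:

* $B_0(\xi)=e^{\xi^2/2}$, $\varphi=\varphi_\alpha$, $w=\zeta$ and $s=\zeta-ze^{-\zeta^2/2}$;
* $\mathcal C$ is the imaginary axis, oriented downwards;
* $\mathcal O$ and $\mathcal I$ are the roots of $(\xi-s)e^{\xi^2/2}=z$ in the left and right half-planes.

**Sum over densities.** It remains to exclude large $|\alpha|$. For this we use the formula at $s=0$. There $B=uB_0$, there is no root $w$, and the sum (22) is unrestricted. The same steps, with $|z|=K|B(u_n)|$, give the limit $\oint e^\Psi D\,dz/2\pi iz$ with $B=e^{\xi^2/2}$.

If $2\tau\alpha$ is an integer, the quadratic term of $\varphi_\alpha$ drops out of $\Psi$ by parity, and out of $D$ by the Bethe equation. Put $x=r-\tau\alpha^2$ and replace $z$ by $1/z$. Expanding the logarithm and reflecting the right roots gives

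$$\Psi=-\frac{x\operatorname{Li}_{3/2}(z)+\tau\operatorname{Li}_{5/2}(z)}{\sqrt{2\pi}}+\int_0^z\frac{\operatorname{Li}_{1/2}(y)^2}{2\pi y}\,dy,\qquad D=\det(1-\mathcal K),$$

$$\mathcal K(\xi_1,\xi_2)=\sum_{\xi}\frac{e^{\Phi(\xi_1)+\Phi(\xi)}}{\xi_1\xi(\xi_1+\xi)(\xi+\xi_2)},\qquad \Phi(\xi)=-\frac\tau3\xi^3+x\xi-2h(\xi).$$

The variables run over the roots of $e^{-\xi^2/2}=z$ in the left half-plane. The resulting integral is the Baik–Liu function $F(x;\tau,0)$ of [10,16], which we write as $F^{\rm BL}_\tau(x)$. Hence

$$\operatorname{Prob}[H_Y^{(n)}(X)\ge d]\to F_\tau^{\rm BL}(r-\tau\alpha^2)\qquad(2\tau\alpha\in\mathbb Z). \tag{28}$$

We use two known facts. First, $F_\tau^{\rm BL}$ is a distribution function (see [16]). Second, $F_\tau^{\rm BL}(\tau^{1/3}x)$ tends to the Tracy–Widom law $F_{\rm GUE}(x)$ as $\tau\to0$ [16, Theorem 1.6].

Let $n_0$ and $n_\pm$ be equally spaced integers corresponding to $\alpha\to0$ and $\alpha\to\pm\alpha_1$, where $2\tau\alpha_1$ is a positive integer. All heights below are at $(X,Y)$. By (28), the event

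$$H^{(n_\pm)}<\min(d,H^{(n_0)})\quad\text{for both signs}$$

has probability arbitrarily close to 1 when $\alpha_1$ and then $X$ are large. On it, concavity gives $H^{(n)}<d$ for all $n$ outside $(n_-,n_+)$. Those $n$ are therefore negligible in (6), and the remaining terms form a Riemann sum for (27). **Under the scaling (17),**

$$\operatorname{Prob}[L_{X,Y}\le Q]\to F_\tau(r)=\int_{-\infty}^{\infty}\mathcal P_{\tau,r}(\alpha)\,d\alpha . \tag{29}$$

On the same event, concavity gives $H^{(n_0)}\le H\le2H^{(n_0)}-\min_\pm H^{(n_\pm)}$. So $(H-d)/\chi$ is tight, and $F_\tau$ is a distribution function.

The Poisson length in case (W) can now be removed. There $Y$ is of order $X^{5/3}$. With probability tending to 1, Poisson variables of means $Y\pm Y^{11/20}$ lie on either side of $Y$. These means change $Q_0$ by $O(X^{1/4})=o(\chi)$. Since $L$ is monotone in the length, (29) also holds for a fixed length $Y$.

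**Long periods.** Take $\alpha_1=1/(2\tau)$. Suppose that $H^{(n_\pm)}\ge d-|n_\pm-n_0|$ for both signs. Then (5) gives $H(X+mk)-n_0m\ge d$ for all $m\neq0$, so $H(X)\ge d$ implies $H^{(n_0)}\ge d$. The converse implication always holds. By (28),

$$F_\tau^{\rm BL}(r)\le F_\tau(r)\le F_\tau^{\rm BL}(r)+2\Big[1-F_\tau^{\rm BL}\Big(r+\frac1{4\tau}\Big)\Big]. \tag{30}$$

It follows that $F_\tau(\tau^{1/3}x)\to F_{\rm GUE}(x)$ as $\tau\to0$. In case (B) the centring and scale are

$$Q_0=\frac{2\sqrt{pXY}-p(X+Y)}{1-p},\qquad \chi\tau^{1/3}\sim\Big(\frac p{XY}\Big)^{1/6}\frac{(\sqrt X-\sqrt{pY})^{2/3}(\sqrt Y-\sqrt{pX})^{2/3}}{1-p},$$

which are those of the BM model [3–5].

## V. Conclusions

Equation (13) extends the finite-size solution of the BM model to match matrices of arbitrary period, with column-dependent probabilities and with correlations inside each row. In particular, it gives the exact law of the LCS of a random sequence and a tandem repeat whose repeated unit has distinct letters. The key step is the decomposition (6), which reduces a system of $k$ species to ring problems with one second-class particle each.

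For periods of order $X^{2/3}$, Bernoulli matches and true letters lead to the same limit law (29). We expect it to be the law of the passage time with prescribed winding number in the periodic directed landscape of [17], but have not proved this identification. The method does not cover units with repeated letters, or the alignment of two random sequences.
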